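# Smooth-point asymptotics of multivariate sequences without nondegeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pemantle and Wilson found the asymptotics of the coefficients of a meromorphic function of $d$ variables at a smooth minimal pole with nonsingular Hessian. We remove the Hessian hypothesis in every dimension. There is always a full expansion with a nonzero leading term. Its decay exponent either is at most $(d-2)/2$ or equals $(d-2)/2+1/k$ for an integer $k\ge2$. The value $k=2$ occurs exactly when the Hessian is nonsingular. Every degeneracy therefore changes the exponent by at least $1/6$, and this is sharp. We also prove an expansion theorem at finitely minimal points of arbitrary local geometry.

## 1. Introduction

### Setting

Let $F(z)=\sum_{r\in\mathbb N^d}F_rz^r$, where $d\ge2$, and put $n=d-1$. We rescale the variables so that the minimal points under study lie on the unit torus $\mathbb T^d$. Write $\mathbb D^d$ for the open unit polydisc.

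Fix a direction $\rho=(\hat\rho,1)\in\mathbb R_{\ge0}^d$, which may be irrational. For $r=(\hat r,r_d)$ put
$$\lambda=r_d,\qquad \kappa=\hat r-\lambda\hat\rho\in\mathbb R^n .$$
Unless stated otherwise, asymptotics are as $\lambda\to\infty$, uniformly for bounded $\kappa$. Near $w\in\mathbb T^d$ we use the coordinates
$$Z_w(x,t)=(w_1e^{ix_1},\dots,w_ne^{ix_n},\,w_de^{-t-i\hat\rho\cdot x}),\qquad Z_w^{-r}=w^{-r}e^{\lambda t-i\kappa\cdot x}.$$

**Hypothesis (S).** $F=G/H$, where $G,H$ are holomorphic near $\overline{\mathbb D}^d$, $H\neq0$ on $\mathbb D^d$, and $\nabla H\ne0$ at the zeros of $H$ on $\mathbb T^d$. The set $W$ of those zeros at which $(z_j\partial_jH)_j$ is proportional to $\rho$ is finite and nonempty, and $G\neq 0$ on $W$.

For $w\in W$, define the *phase* $f_w$ by $H\circ Z_w=(\text{unit})\cdot(t+f_w(x))$. It is the function $\tilde f$ of [PW02]. It satisfies $f_w(0)=0$ and $\nabla f_w(0)=0$.

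### Previous results

The main theorem of [PW02] (Theorem 3.5) treats a strictly minimal point $w$ at which the Hessian of $f_w$ is nonsingular. It gives a full expansion beginning with $c\,w^{-r}\lambda^{-(d-1)/2}$. For $d=2$, the same paper treats a phase vanishing to order $k$ and obtains the exponent $1/k$.

Raichev and Wilson [RW] made all terms explicit, and Lladser [Ll] gave uniform expansions for $d=2$. Baryshnikov and Pemantle [BP] weakened strict minimality to hypotheses like (S). The resulting general smooth-point theorem [Me, PWM] still requires a nonsingular Hessian when $d\ge3$. It remains the form used in current work, such as [CoLR]. Nonsmooth points have been treated for particular local geometries [PW04, BP, Ch]. For rational $F$ on a rational ray, power-logarithm expansions also follow from the theory of $G$-functions [Ga], which does not say whether a given point contributes.

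The existence of power-logarithm expansions for degenerate oscillatory integrals is classical [Ma, AGV]. Varchenko [V76] computed leading exponents for real oscillatory phases in two variables, and under Newton-polyhedron hypotheses in more variables. Whether such an expansion is nonzero at an isolated singularity was studied by Palamodov, Jeddi and Barlet [Pa, Je, Ba]. Our phases are complex, satisfy no Newton condition, and may have nonisolated complex critical points.

### Results

The *leading pair* $(\alpha,\mu)$ of a nonzero expansion in the functions $\lambda^{-a}\log^j\lambda$ is the index $(a,j)$ of its dominant nonzero term.

**Theorem 1.** Assume (S). There are an integer $q\geq 1$ and polynomials $P_{w,a,j}$ such that
$$F_r\sim\sum_{w\in W}w^{-r}\sum_{a\in q^{-1}\mathbb Z_{>0}}\ \sum_{j=0}^qP_{w,a,j}(\kappa)\,\lambda^{-a}\log^j\lambda. \tag{1}$$
For each $w\in W$ the following hold.

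**(a)** The polynomials $P_{w,a,j}$ are not all zero. Their leading pair $(\alpha,\mu)$ does not depend on $G$.

**(b)** Either $\alpha\le\frac{d-2}2$, or $\alpha=\frac{d-2}2+\frac1k$ for an integer $k\ge2$. In the second case no term at $w$ contains a logarithm.

**(c)** $\alpha=\frac{d-1}2$ if and only if the Hessian of $f_w$ at $0$ is nonsingular. Otherwise $\alpha\le\frac{d-1}2-\frac16$.

**(d)** Suppose $w$ is an isolated zero of $H$ on $\mathbb T^d$. For a small real ball $K$ about $0$, define $(\vartheta,\nu)$ by
$$\operatorname{vol}\{x\in K:|f_w(x)|<t\}\asymp t^\vartheta|\log t|^\nu\qquad(t\downarrow0).$$
If $\vartheta<1$, then $(\alpha,\mu)=(\vartheta,\nu)$ and the leading polynomial is a nonzero constant. If $d=3$ and the Hessian is singular, then $\vartheta\le5/6$.

Finally, let $(\alpha,\mu)$ be the dominant leading pair over $W$. There is an integer $D$ such that
$$\max_{v\in\{0,\dots,D\}^d}|F_{r+v}|\asymp\lambda^{-\alpha}\log^\mu\lambda. \tag{2}$$

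In three variables, this gives the exact order of $F_r$ at every strictly minimal smooth simple pole with $G(w)\ne0$. Section 6 shows that every $k$ in (b) occurs in every dimension. It also shows that the maximum in (2) cannot be dropped, even when $G=1$ and $W$ is one strictly minimal point.

The next theorem needs no smoothness. Let $\mathcal L=\{y\in\mathbb R^d:\sum|F_r|e^{r\cdot y}<\infty\}$, and let $\mathcal N=\{\xi:\xi\cdot y\le0\text{ for all }y\in\mathcal L\}$.

**Theorem 2.** Let $W\subset\mathbb T^d$ be finite. Let $F$ be holomorphic near $\overline{\mathbb D}^d\setminus W$, and either meromorphic near $W$ or algebraic. Then (1) holds for every $\rho$, with finitely many exponents $a\le0$ also allowed. Exactly one of the following holds.

1. Some $P_{w,a,j}$ is nonzero, and (2) holds.
2. $F_r$ decays exponentially in a conic neighbourhood of $\rho$.

The first case holds whenever $\rho$ spans an extreme ray of $\mathcal N$.

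Theorem 1 rests on the following result about integrals.

**Theorem 3.** Let $f$ be holomorphic near $0\in\mathbb C^n$, with $f(0)=0$ and $\nabla f(0)=0$. Suppose that $\operatorname{Re}f\ge0$ and $\operatorname{Re}f+|\nabla f|>0$ at all small real $x\neq0$. Let $\chi$ be a smooth cutoff with small support, equal to $1$ near $0$. For holomorphic $\phi$,
$$\int_{\mathbb R^n}\chi\, e^{-\lambda f}\phi\,dx\sim\sum_{a\in q^{-1}\mathbb Z_{>0}}\sum_{j=0}^qC_{a,j}(\phi)\lambda^{-a}\log^j\lambda ,$$
uniformly for $\phi$ bounded on a fixed complex neighbourhood of $\operatorname{supp}\chi$. Each $C_{a,j}$ is a linear form in finitely many Taylor coefficients of $\phi$ at $0$. Moreover:

**(a)** The forms $C_{a,j}$ are not all zero. Let $(\alpha,\mu)$ be their leading pair.

**(b)** Either $\alpha\le\frac{n-1}2$, or $\alpha=\frac{n-1}2+\frac1k$ for an integer $k\ge2$ and no logarithms occur.

**(c)** $\alpha=n/2$ if and only if the Hessian of $f$ at $0$ is nonsingular.

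**(d)** Suppose $\operatorname{Re}f>0$ at small real $x\ne0$, and define $(\vartheta,\nu)$ as above. If $\vartheta<1$, then $(\alpha,\mu)=(\vartheta,\nu)$ and $C_{\alpha,\mu}(\phi)=c\,\phi(0)$ with $c\ne0$. If $n=2$ and the Hessian is singular, then $\vartheta\le5/6$.

This applies to $f=-iS$ for any real-analytic $S$ with an isolated real critical point at $0$ and $S(0)=0$. The singularity index $n/2-\alpha$ of such a point therefore lies in
$$\{0,\tfrac16,\tfrac14,\tfrac3{10},\dots\}\cup[\tfrac12,\infty),$$
and it is zero only at Morse points.

The main new assertions are (a)–(c) in this generality, the two-sided estimate (2), and Theorem 2. To my knowledge, (b) and (c) are new even for real oscillatory integrals. The use of Hodge theory to bound orders of periods is due to Varchenko [V81, AGV]. Part (d) adapts a classical Mellin-transform argument [AGV, Ch. 7]. We do not give a general formula for $\alpha$ when $d\ge4$, and we do not treat nonminimal points.

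## 2. Quoted results

"Subanalytic" means globally subanalytic, applied to real and imaginary parts. We write $\mathfrak m$ for the ideal of holomorphic germs vanishing at $0$, and $K$ for a closed real ball centred at $0$.

**(Q1) Subanalytic integrals** ([CLR]; [CM, Theorem 1.3]). Let $h(x,t)$ be subanalytic on $K\times(0,b)$ and integrable in $x$ for each $t$. Then $\int_Kh\,dx$ is a polynomial in subanalytic functions of $t$ and logarithms of such functions. One-variable subanalytic functions have convergent Puiseux expansions. So for some $q$ and all small $t>0$, the integral is a convergent series
$$\sum_{a\in q^{-1}\mathbb Z,\ a\ge-q}\ \sum_{j=0}^qc_{a,j}\,t^{a-1}\log^jt. \tag{3}$$

**(Q2) Stationary phase** ([Hö, Theorems 7.7.1 and 7.7.5]). Let $f$ be smooth with $\operatorname{Re}f\ge0$, and let $\psi\in C_c^\infty$.

- If $\operatorname{Re}f+|\nabla f|>0$ on $\operatorname{supp}\psi$, then $\int e^{-\lambda f}\psi=O(\lambda^{-\infty})$, uniformly in compact smooth families.
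- If that condition fails only at $0$, where $f=0$ and the Hessian is nonsingular, then the integral is $c\,\psi(0)\lambda^{-n/2}+O(\lambda^{-n/2-1})$ with $c\neq0$.

**(Q3) Boundary values** ([Hö, Theorems 3.1.15 and 8.1.6]). Let a function of $\theta+iy$ be holomorphic and $O(|y|^{-m})$ for $\theta$ in an open set and small $y$ in an open convex cone. Then it has a distributional limit as $y\to0$ in the cone. The wave front directions of the limit lie in the dual cone.

For the last two results, let $f$ have an isolated *complex* critical point at $0$, with $f(0)=0$. Let $f:X\to\{|t|<t_0\}$ be a Milnor representative, and let $E=\tilde H^{n-1}(X_t,\mathbb C)$ for $t>0$. The monodromy $T$ on $E$ is defined over $\mathbb Q$, and its eigenvalues are roots of unity. Let $N$ be the logarithm of its unipotent part, and let $E_a$ be its generalized eigenspace for $e^{-2\pi ia}$.

**(Q4) Periods** ([Ma]; [AGV, Chs. 10–13]). For a holomorphic $n$-form $\omega$ on $X$ there is a convergent expansion
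$$[\omega/df]=\sum_{a>0}t^{a-1}\exp\Big(-\frac{\log t}{2\pi i}N\Big)A_a^\omega,\qquad A_a^\omega\in E_a .$$
An integral $n$-chain $\Gamma\subset X$ with boundary in $\{\operatorname{Re}f>0\}$ determines a class $\delta\in\tilde H_{n-1}(X_t,\mathbb Z)$. The asymptotic expansion of $\int_\Gamma e^{-\lambda f}\omega$ is the termwise Laplace transform of $\langle[\omega/df],\delta\rangle$.

**(Q5) Hodge structure** ([V81]; [AGV, Ch. 13]). The space $E$ carries a mixed Hodge structure $(\mathsf F,\mathsf W)$ whose filtrations split along the $E_a$. On $E_a$, the filtration $\mathsf W$ is the weight filtration of $N$, centred at $n$ if $a\in\mathbb Z$ and at $n-1$ otherwise. The space $\mathsf F^p$ is contained in the span of the vectors $N^jA_b^\omega$ with $j\geq 0$ and $b\le n-p$.

## 3. An expansion uniform in the amplitude

Let $U\supset K$ be a bounded open complex polydisc. Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $U$, with the supremum norm. Put $\Delta=\{|t|\le b,\ \operatorname{Re}t\ge0\}$.

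Suppose $\Phi(x,t)$ is holomorphic near $(K\times\Delta)\setminus\{(0,0)\}$ and subanalytic on $K\times(0,b)$. Let $\gamma$ be the right half of the circle $|t|=b$, oriented upwards and prolonged slightly into $\operatorname{Re}t<0$ at both ends. Define
$$g_\phi(t)=\int_K\Phi(x,t)\phi(x)\,dx,\qquad I_\phi(\lambda)=\frac1{2\pi i}\int_\gamma e^{\lambda t}g_\phi(t)\,dt .$$

**Lemma 4.** There are linear forms $C_{a,j}$ on $\mathcal B$, indexed as in (3), each depending on finitely many Taylor coefficients at $0$, with the following properties. For some $R$,
$$|C_{a,j}(\phi)|\le(Ra)^a\|\phi\|\qquad(a>0). \tag{4}$$
For each sufficiently small $\varepsilon>0$ there is $c>0$ such that
$$I_\phi(\lambda)=\sum_{a\le\varepsilon\lambda}\sum_jC_{a,j}(\phi)\lambda^{-a}\log^j\lambda+O(e^{-c\lambda}\|\phi\|). \tag{5}$$
The full series is an asymptotic expansion of $I_\phi$, uniformly for bounded $\|\phi\|$.

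*Proof.* **Uniformity in $\phi$.** Let $\mathcal B_q$ be the set of $\phi$ for which $g_\phi$ has a representation (3) on $0<t<\min(b,1/(2q))$ with $|c_{a,j}|\le q^{a+q+1}$. By (Q1), these sets cover $\mathcal B$. They are convex and symmetric. They are also closed: given a convergent sequence in $\mathcal B_q$, pass to a subsequence along which every coefficient converges, and use dominated convergence.

By Baire's theorem, some $\mathcal B_q$ contains a ball about $0$. So one $q$ serves for all $\phi$. The coefficients are unique, hence linear in $\phi$. For some small $t_1\in(0,b)$ they satisfy
$$|c_{a,j}(\phi)|\le C(2t_1)^{-a}\|\phi\| .$$

**The expansion.** The series (3) continues $g_\phi$ to the slit disc $|t|<2t_1$, $|\arg t|\le\pi$. Also, $g_\phi$ is holomorphic and $O(\|\phi\|)$ on a fixed neighbourhood of $\Delta\cap\{|t|\ge t_1\}$. We may therefore deform $\gamma$ into a Hankel loop that starts at $-t_1$, goes around $0$ and returns, together with fixed compact arcs in $\operatorname{Re}t<0$. The arcs contribute $O(e^{-c\lambda}\|\phi\|)$.

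For the terms with $a>\varepsilon\lambda$, collapse the loop onto $[-t_1,0]$. These terms contribute $O(2^{-\varepsilon\lambda}\|\phi\|)$ in total.

For the terms with $a\le\varepsilon\lambda$, extend the loop to $-\infty$. If $\varepsilon\le t_1/2$, then $(|t|/t_1)^a\le e^{\lambda|t|/2}$ for $|t|\ge t_1$. So the total error is again $O(e^{-c\lambda}\|\phi\|)$. Hankel's formula gives
$$\frac1{2\pi i}\int e^{\lambda t}t^{a-1}\log^jt\,dt=\partial_a^j\,\frac{\lambda^{-a}}{\Gamma(1-a)} .$$
This defines the $C_{a,j}$ and proves (5).

The bound (4) follows from $1/\Gamma(1-a)=\Gamma(a)\sin(\pi a)/\pi$ and Cauchy's estimates in $a$. If $R\varepsilon\le1/2$ and $0<A\le a\le\varepsilon\lambda$, then
$$(Ra/\lambda)^a\le\lambda^{-A}(Ra)^A2^{A-a}.$$
Summing over $a$ shows that the series is asymptotic.

**Finite dependence.** Fix $l$. The supremum of $|\partial_t^l\Phi|$ over $x\in K$, $|x|\ge s$, $0<t<b$ is a finite subanalytic function of $s>0$. It is therefore $O(s^{-m})$ for some $m$.

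If $\phi\in\mathfrak m^m$, it follows that $g_\phi^{(l)}(t)$ is bounded as $t\downarrow0$. Hence $c_{a,j}(\phi)=0$ for $a<l+1$, except possibly when $j=0$ and $a$ is a positive integer. In that case $1/\Gamma(1-a)=0$. So $C_{a,j}(\phi)=0$ for all $a<l+1$. ∎

Since (5) is uniform in $\phi$, we may apply it to amplitudes that depend on $\lambda$.

## 4. Proof of Theorem 3

### 4.1 The expansion

We first reduce to the case where $\operatorname{Re}f$ has a strict minimum. On real points put $v=\operatorname{Im}f$ and $Y_\tau(x)=x-i\tau\nabla v(x)$. For small $\tau\ge0$, Taylor's formula gives
$$\operatorname{Re}f(Y_\tau(x))\ge\operatorname{Re}f(x)+\tfrac\tau2|\nabla v(x)|^2 .$$
Wherever $\operatorname{Re}f$ vanishes, so does its gradient. Hence the right side is positive for $\tau>0$ and small $x\neq0$.

The form $\Omega=e^{-\lambda f}\phi\,dx$ is closed. By the homotopy formula and Stokes' theorem, $\partial_\tau\int\chi\,Y_\tau^*\Omega$ is an integral over $\operatorname{supp}d\chi$ with phase $f\circ Y_\tau$. By (Q2) it is $O(\lambda^{-\infty})$, uniformly for small $\tau\geq 0$.

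For small fixed $\tau>0$, the map $Y_\tau$ extends to a biholomorphic germ fixing $0$. Replace $f$ by $f\circ Y_\tau$ and $\phi$ by $(\phi\circ Y_\tau)\det Y_\tau'$. This preserves the rank of the Hessian and acts invertibly on the finite jets of $\phi$.

We may thus assume that $\operatorname{Re}f>0$ on $K\setminus\{0\}$. In part (d) this already holds, and we make no change. By Łojasiewicz's inequality, for some $c,L>0$,
$$\operatorname{Re}f(x)\ge c|x|^L\qquad(x\in K). \tag{6}$$
Replacing $\chi$ by the indicator of $K$, or shrinking $K$, now causes only an exponentially small error.

Apply Lemma 4 with $\Phi=1/(t+f)$ and $b>\max_K|f|$. Completing $\gamma$ to a circle shows that $I_\phi$ differs from $\int_Ke^{-\lambda f}\phi\,dx$ by $O(e^{-c\lambda}\|\phi\|)$. From now on $I_\phi$ denotes the latter integral, for which (5) still holds.

By (6), $I_\phi=O(\lambda^{-(m+n)/L})$ for $\phi\in\mathfrak m^m$. So only exponents $a>0$ occur, and
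$$C_{a,j}(\mathfrak m^m)=0\qquad\text{if }m\ge La. \tag{7}$$

### 4.2 Proof of (a)

Suppose all $C_{a,j}$ vanish. Take $\phi=\exp(-\eta\lambda\sum x_i^2)$, so that $\|\phi\|\le e^{C\eta\lambda}$. For small $\eta>0$, (5) shows that $I_\phi(\lambda)$ decays exponentially.

But the Hessian of $f+\eta\sum x_i^2$ has positive definite real part, so it is nonsingular. By (Q2), $I_\phi(\lambda)\sim c\lambda^{-n/2}$ with $c\ne0$. This is a contradiction.

### 4.3 Proof of (b)

**Proposition 5.** Suppose $C_{a_0,j_0}\ne0$, and let $k$ be the denominator of $a_0-\frac{n-1}2$ in lowest terms. Then $\alpha\le\frac{n-1}2+\frac1k$. If $k=1$ or $j_0\ge1$, then $\alpha\le\frac{n-1}2$.

*Proof.* **Step 1: reduction to an isolated critical point.** Let $f^*=f+\sum\eta_ix_i^m$, with $m$ large and $\eta\in\mathbb C^n$ small and generic. The map $(x,\eta)\mapsto f^*(x)$ is a submersion where $x\ne0$. By Sard's theorem, $f^*$ has no critical point on $\{f^*=0\}\setminus\{0\}$. All its critical points near $0$ have critical value $0$, so $0$ is an isolated complex critical point.

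By (6), on $K$ we have $\operatorname{Re}f^*\ge c|x|^L/2$ and
$$|e^{-\lambda f}-e^{-\lambda f^*}|\le C\lambda|x|^me^{-c\lambda|x|^L/2}.$$
The two integrals therefore differ by $O(\lambda^{1-(m+n)/L})$. For large $m$, the forms $C_{a,j}$ with $a\le a_0$ are the same for $f$ and $f^*$, and so is $\alpha$. We may thus assume that the critical point is isolated.

Shrink $K$ so that $K\subset X$, and let $\delta$ be the class given by (Q4) for $\Gamma=K$. We regard $\delta$ as a linear form on $E$ defined over $\mathbb Q$. Put
$$S_a=\operatorname{span}\{N^jA_b^\omega:\ j\ge0,\ b\in a-\mathbb N,\ \omega\text{ arbitrary}\}\subset E_a .$$
For $b>0$, the Laplace transform of $t^{b-1}$ times a polynomial in $\log t$ is $\lambda^{-b}$ times a polynomial in $\log\lambda$ of the same degree. So (Q4) gives, for $e\in\{0,1\}$,
$$\delta|_{N^eS_a}\ne0\iff C_{b,j}\ne0\text{ for some }b\in a-\mathbb N,\ j\ge e. \tag{8}$$

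**Step 2: Hodge symmetry.** We claim that for $e\in\{0,1\}$,
$$N^eE_a=N^e\big(S_a+\overline{S_{a'}}\big)\qquad\text{whenever }a+a'=n-1-e. \tag{9}$$
Let $\ell$ be the centre of the weight filtration on $E_a$. Put $p=\lfloor n-a\rfloor$ and $p'=\lfloor n-a'\rfloor$. Whether or not $a$ is an integer, $p+p'=\ell+e+1$. By (Q5), $\mathsf F^pE_a\subset S_a$ and $\mathsf F^{p'}E_{a'}\subset S_{a'}$.

A pure Hodge structure of weight at least $p+p'-1$ is spanned by $\mathsf F^p$ and $\overline{\mathsf F^{p'}}$. Applying this to the graded pieces of $\mathsf W$ gives
$$E_a=S_a+\overline{S_{a'}}+\mathsf W_{\ell+e-1}E_a .$$

The generator of a Jordan block of $N$ of size $s$ has weight $\ell+s-1$. Hence $\mathsf W_{\ell-1}\subset\operatorname{im}N$ and $\mathsf W_\ell\subset\operatorname{im}N+\ker N$ on $E_a$. It follows that
$$N^eE_a=N^e(S_a+\overline{S_{a'}})+N^{e+1}E_a .$$
The space $S_a+\overline{S_{a'}}$ is $N$-invariant and $N$ is nilpotent. Iterating the last identity proves (9).

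Since $\delta$ and $N$ are real, (8) and (9) give
$$\delta|_{N^eE_a}\ne0\ \Longrightarrow\ \alpha\le\max(a,\ n-1-e-a). \tag{10}$$

**Step 3: choice of $a$.** If $j_0\ge1$, then $\delta$ is nonzero on $NE_{a_0}$. Choose $a\equiv a_0\pmod 1$ in $(\frac{n-3}2,\frac{n-1}2]$. Then (10) with $e=1$ gives $\alpha\le\frac{n-1}2$.

In every case $\delta$ is nonzero on $E_{a_0}$. This is the generalized eigenspace of $(-1)^{n-1}T$ for a primitive $k$th root of unity. Both $\delta$ and $T$ are defined over $\mathbb Q$. By Galois conjugation, $\delta$ is nonzero on the generalized eigenspace for every primitive $k$th root of unity.

We may therefore apply (10) with $e=0$ and $a=\frac{n-1}2+\frac1k$. If $k=1$, we may also apply it with $a=\frac{n-1}2$. ∎

Now suppose $\alpha>\frac{n-1}2$, and let $k$ be the denominator of $\alpha-\frac{n-1}2$. Then $\alpha-\frac{n-1}2\ge\frac1k$. Proposition 5 gives the reverse inequality, shows that $k\ge2$, and excludes all logarithms. This proves (b).

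### 4.4 Proof of (c)

If the Hessian is nonsingular, then $\alpha=n/2$ by (Q2).

Conversely, suppose $\alpha=n/2$. By Proposition 5 there are no logarithms, and every exponent that occurs has $k=2$. So all exponents lie in $\frac n2+\mathbb N$. Write $C_a=C_{a,0}$. We first prove that
$$C_a(\mathfrak m^m)=0\qquad\text{if }m>2a. \tag{11}$$

Fix $y\in\mathbb R^n$ and put $u_{a,m}=C_a((-iy\cdot x)^m)/m!$. By (4) and (7), there is $B\ge1$ such that
$$|u_{a,m}|\le B^{a+m}a^a/m!,\qquad u_{a,m}=0\ \text{ for }m\ge La .$$
Choose $\varepsilon\le1/(4B)$ small enough for (5). For real $\sigma$, apply (5) with $\lambda=\sigma^2$ and $\phi=e^{-i\sigma y\cdot x}$. We have $|I_\phi|\le\operatorname{vol}K$ and $\|\phi\|\le e^{C|\sigma|}$. Also $\lambda^{-a}=(\operatorname{sgn}\sigma)^n\sigma^{-2a}$, because $2a\equiv n\pmod2$. Therefore
$$\sum_{a\le\varepsilon\sigma^2}\sum_mu_{a,m}\sigma^{m-2a}=O(1)\qquad(\sigma\to\pm\infty). \tag{12}$$

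*Terms with $m\le2a$.* Put $b=a-m/2\in\frac12\mathbb N$. Convexity of $s\log s$ gives $a^a\le2^a(m/2)^{m/2}b^b$, with $0^0=1$. The absolute sum of these terms in (12) is thus at most
$$\sum_{m\ge0}\frac{B^m(Bm)^{m/2}}{m!}\ \sum_{b\le\varepsilon\sigma^2}\Big(\frac{2Bb}{\sigma^2}\Big)^b=O(1),$$
since $2Bb/\sigma^2\le1/2$.

*Terms with $l=m-2a\ge1$.* A nonzero term has $m/L\le a\le m$. Using $m!\ge(m/e)^m$, we get, for a constant $B_1$,
$$|u_{a,m}|\le B_1^m\,m^{-m/L}\,m^{-l}\le B_1^m\,m^{-m/(2L)}\;l^{-(1+1/(2L))l}. \tag{13}$$
By the second bound,
$$\Psi(\sigma)=\sum_{l\ge1}\Big(\sum_au_{a,2a+l}\Big)\sigma^l$$
is an entire function of order at most $2L/(2L+1)<1$.

The terms of $\Psi$ missing from (12) have $m>2\varepsilon\sigma^2\ge|\sigma|$ when $|\sigma|$ is large. By the first bound in (13), their absolute sum is at most $\sum_m mB_1^mm^{-m/L}<\infty$. So (12) shows that $\Psi$ is bounded on $\mathbb R$.

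By the Phragmén–Lindelöf theorem in the upper and lower half-planes, $\Psi$ is bounded on $\mathbb C$. Since $\Psi(0)=0$, it vanishes identically. Thus $\sum_au_{a,2a+l}=0$ for every $l\ge1$ and every real $y$.

Replacing $y$ by $\tau y$ multiplies $u_{a,m}$ by $\tau^m$. Comparing powers of $\tau$ gives $u_{a,m}=0$ whenever $m>2a$. The powers $(y\cdot x)^m$ span the homogeneous polynomials of degree $m$, so (11) follows.

Now suppose the Hessian is singular. There is a nonzero constant complex vector field $\partial$ with $\partial f\in\mathfrak m^2$. Integration by parts gives $I_{\partial\phi}=\lambda I_{\phi\,\partial f}+O(e^{-c\lambda})$, and hence
$$C_a(\partial\phi)=C_{a+1}(\phi\,\partial f).$$
Every homogeneous polynomial of degree $m$ is $\partial\phi$ for some homogeneous $\phi$ of degree $m+1$. So $C_a(\mathfrak m^m)\ne0$ implies $C_{a+1}(\mathfrak m^{m+3})\ne0$.

Starting from $C_\alpha\ne0$, we obtain $C_{\alpha+j}(\mathfrak m^{3j})\ne0$ for all $j\in\mathbb N$. This contradicts (11) when $j>n$, and proves (c).

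### 4.5 Proof of (d)

The pair $(\vartheta,\nu)$ exists by (Q1), and $\vartheta\ge n/L$ by (6). Using the principal branch, the function $M_\phi(s)=\int_Kf^{-s}\phi\,dx$ is holomorphic for $0<\operatorname{Re}s<\vartheta$. For $0<\operatorname{Re}s<n/L$, Fubini's theorem gives
$$\Gamma(s)M_\phi(s)=\int_0^\infty\lambda^{s-1}I_\phi(\lambda)\,d\lambda .$$
The right side continues meromorphically to $\operatorname{Re}s>0$. Its poles are the $a$ for which some $C_{a,j}(\phi)$ is nonzero, and the order of the pole is one more than the largest such $j$. In particular $\alpha\ge\vartheta$.

Since $|\arg f|\le\pi/2$, we have $\operatorname{Re}f^{-s}\ge\cos(\pi s/2)|f|^{-s}$ for $0<s<1$. If $\vartheta<1$, it follows that
$$|M_1(s)|\asymp\int_K|f|^{-s}dx\asymp(\vartheta-s)^{-\nu-1}\qquad(s\uparrow\vartheta).$$
So $M_1$ has a pole of order exactly $\nu+1$ at $\vartheta$. If $\phi(0)=0$, then $|\phi|\le C|f|^{1/L}$ on $K$, so $M_\phi$ is holomorphic at $\vartheta$. This proves the first assertion.

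Now let $n=2$. Write the Hessian as $A+iB$, with $A,B$ real symmetric and $A\ge0$. If $(A+iB)v=0$, then $\bar v^TAv=0$, so $Av=Bv=0$. A singular Hessian therefore has a real null vector.

In suitable real linear coordinates, then, $f=cx_1^2+O(|x|^3)$, possibly with $c=0$. Hence $|f|=O(t)$ on the box $|x_1|\le t^{1/2}$, $|x_2|\le t^{1/3}$. This gives $\vartheta\le5/6$ and completes the proof of Theorem 3. ∎

## 5. Generating functions

### Proof of Theorem 1

**Localization.** Let $w$ be any zero of $H$ on $\mathbb T^d$, and put $h(\theta)=H(we^{i\theta})$. Near $0$, the function $h$ has no zeros with all $\operatorname{Im}\theta_j>0$. By Hurwitz's theorem, neither does the nonzero linear form $\lim_{\tau\downarrow0}h(\tau\theta)/\tau$. This form is therefore a multiple of $\xi\cdot\theta$ for some $\xi\in\mathbb R^d_{\ge0}$. Normalize so that $\xi_l=1$ for some $l$.

Write $h=(\text{unit})\cdot(\theta_l-g(\theta'))$, where $\theta'$ denotes the other variables. We have $\operatorname{Im}g\le0$ at real points, since otherwise a small perturbation would give a zero of $H$ in $\mathbb D^d$. So, for small real $\theta$ and $y$,
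$$\operatorname{Im}\big(\theta_l+iy_l-g(\theta'+iy')\big)\ge\xi\cdot y-O\big((|\theta|+|y|)|y|\big).$$
Thus (Q3) applies to $F$ near $w$ in each cone $\{\xi\cdot y>\eta|y|\}$ with small $\eta>0$.

It follows that the boundary distribution $u=\sum F_re^{ir\cdot\theta}$ has wave front directions at $w$ only in $\mathbb R_{>0}\xi$. For $w\notin W$, this ray does not contain $\rho$. Up to $O(\lambda^{-\infty})$, we may therefore compute $F_r=(2\pi)^{-d}\langle u,e^{-ir\cdot\theta}\rangle$ using cutoffs near the points of $W$.

**The local integrals.** Let $w\in W$. The preceding argument with $l=d$ gives $\operatorname{Re}f_w\ge0$ at real points. A small real $x\neq0$ with $\operatorname{Re}f_w(x)=0$ and $\nabla f_w(x)=0$ would give another point of $W$ near $w$. Since $W$ is finite, $f_w$ satisfies the hypotheses of Theorem 3. Also,
$$F\circ Z_w=\frac{\psi_w(x)}{t+f_w(x)}+\text{holomorphic},\qquad\psi_w(0)=-\frac{G(w)}{w_d\,\partial_dH(w)}\ne0 .$$

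On the torus, $t=-is$ with $s$ real. Use a product cutoff $\chi(x)\chi_1(s)$. Uniformly for small $\zeta$ with $\operatorname{Re}\zeta>0$,
$$\frac1{2\pi}\int\frac{\chi_1(s)e^{-i\lambda s}}{\zeta-is}\,ds=e^{-\lambda\zeta}+O(\lambda^{-\infty}).$$
Indeed, the identity is exact without $\chi_1$, and the part with $1-\chi_1$ is handled by integration by parts. Taking $\zeta=f_w(x)+\tau$ and letting $\tau\downarrow0$ gives
$$F_r=(2\pi)^{-n}\sum_{w\in W}w^{-r}\int\chi\,e^{-\lambda f_w}\psi_w\,e^{-i\kappa\cdot x}dx+O(\lambda^{-\infty}).$$

Theorem 3 now gives (1), with
$$P_{w,a,j}(\kappa)=(2\pi)^{-n}C_{a,j}(\psi_we^{-i\kappa\cdot x}).$$
This is a polynomial in $\kappa$. It is zero exactly when $C_{a,j}(\psi_wx^\beta)=0$ for all $\beta$. Since $\psi_w$ is a unit, that is equivalent to $C_{a,j}=0$. Parts (a)–(d) follow from Theorem 3. The gap $1/6$ in (c) comes from $k\ge3$ in (b).

**Proof of (2).** Put $P_w=P_{w,\alpha,\mu}$. For fixed $v\in\mathbb N^d$,
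$$\lambda^\alpha(\log\lambda)^{-\mu}F_{r+v}=\sum_ww^{-r}w^{-v}P_w(\kappa+\hat v-v_d\hat\rho)+o(1).$$
As a function of $v$, the sum lies in a fixed finite-dimensional space with a basis of functions $w^{-v}v^\beta$. Choose $D$ so that restriction to $\{0,\dots,D\}^d$ is injective on this space. The maximum modulus on that box is then a norm.

The coordinates of the sum in this basis are bounded. If $P_w\ne0$, one of its top-degree coordinates has a nonzero modulus independent of $r$. Equivalence of norms gives (2). ∎

### Proof of Theorem 2

For $w\in W$, and for $K$ and $b$ small, $\Phi=F\circ Z_w$ satisfies the hypotheses of Lemma 4. For subanalyticity, note that in the meromorphic case $\Phi$ is a quotient of restricted analytic functions. In the algebraic case, $F$ is semialgebraic on $\overline{\mathbb D}^d\setminus W$.

Write Cauchy's formula with $|z_1|=\dots=|z_n|=1$ and $|z_d|<1$. Take small disjoint balls about the distinct projections of the points of $W$ to $\mathbb T^n$.

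Outside these balls, push the $z_d$-circle beyond the unit circle. Over the balls, do the same, except for a detour $t\in\gamma$ around each point of $W$. Everything other than the detours contributes $O(e^{-c\lambda})$, uniformly in $\kappa$. The detour at $w$ contributes $(2\pi)^{-n}w^{-r}I_\phi(\lambda)$ with $\phi=e^{-i\kappa\cdot x}$.

Lemma 4 gives (1). It also gives, for all real $\kappa$,
$$F_r=\sum_ww^{-r}\sum_{a\le\varepsilon\lambda}\sum_jP_{w,a,j}(\kappa)\lambda^{-a}\log^j\lambda+O(e^{-c\lambda+C|\kappa|}).$$
If all the polynomials vanish, this is exponential decay in a cone about $\rho$. Otherwise (2) follows as in the proof of Theorem 1.

For the last assertion, let $\Sigma$ be the compact set of unit vectors in $\mathbb R^d_{\ge0}$ having no conic neighbourhood in which $F_r$ decays exponentially. If $\xi\cdot y>0$ for some $y\in\mathcal L$, then $\xi\notin\Sigma$. So $\Sigma\subset\mathcal N$.

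Conversely, suppose $y\cdot\xi<0$ for all $\xi\in\Sigma$. The coefficients $F_r$ grow subexponentially. By compactness, they decay at a uniform exponential rate outside any conic neighbourhood of $\Sigma$. Hence $\tau y\in\mathcal L$ for small $\tau>0$.

By separation, $\mathcal N$ is the convex cone generated by $\Sigma$. Every extreme ray of $\mathcal N$ therefore meets $\Sigma$. ∎

## 6. Sharpness

Let $p$ be a real homogeneous polynomial of degree $k\ge2$ in $n$ variables. Put
$$s(x)=\sum_j(1-\cos x_j),\qquad Q(x)=1+i\varepsilon\,p(\sin x_1,\dots,\sin x_n)-\varepsilon s(x)^k .$$
Since $p(\sin x)^2\le Cs^k$, we have $|Q|^2\le1-\varepsilon s^k$ for small $\varepsilon>0$.

With $z_j=e^{ix_j}$, the function $P=(z_1\cdots z_n)^{k+1}Q$ is a polynomial. By the maximum principle, $F=1/(1-z_dP)$ has a strictly minimal smooth pole at $(1,\dots,1)$. Its direction is $\rho=(k+1,\dots,k+1,1)$, its phase is $f=-\log Q$, and $\psi=1$.

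**Every $k$ occurs in every dimension.** Take $n=1$ and $p=x^k$. Then $\alpha=1/k$ by Theorem 1(d). In $d$ variables, replace $P(z_1)$ by $P(z_1)\prod_{j=2}^{d-1}\frac{1+z_j}2$. The integral factors, and each new factor is nondegenerate. So $\alpha=\frac{d-2}2+\frac1k$. The case $k=3$ shows that the gap $1/6$ is optimal.

**The leading polynomial can vanish on the ray.** Take $n=6$ and
$$p=x_6(x_1^2+\dots+x_5^2)-x_6^3/3 .$$
Then $f=-i\varepsilon p+O(|x|^5)$, and $|\nabla p|\ge c|x|^2$ at real points. Put $h=(\varepsilon\lambda)^{-1/3}$. Up to an exponentially small error, $F_r=(2\pi)^{-6}h^6J(h)$, where
$$J(h)=\int\chi(hy)\exp\Big(-\frac{f(hy)}{\varepsilon h^3}-ih\kappa\cdot y\Big)dy .$$

On the support of the cutoff, $f(hy)/(\varepsilon h^3)$ has nonnegative real part and gradient of size at least $c|y|^2$. Its $j$th derivative in $h$ is a symbol of order $3+j$ in $y$, uniformly in $h$. Repeated integration by parts shows that $J$ is smooth up to $h=0$, with
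$$J(h)=J[1]-ih\sum_j\kappa_jJ[y_j]+O(h^2).$$
Here $J[g]=\int e^{ip}g\,dy$ is an oscillatory integral, which may be computed with Gaussian damping.

By parity, $J[y_j]=0$ for $j\le5$. For the other two integrals, integrate first in $y_6$ and put $u=y_1^2+\dots+y_5^2$. For a constant $c>0$, this gives
$$J[1]=c\,\mathcal A(3/2),\qquad J[y_6]=\tfrac{3i}2c\,\mathcal A(1/2),\qquad \mathcal A(\beta)=\lim_{\eta\downarrow0}\int_0^\infty u^\beta\operatorname{Ai}(-u)e^{-\eta u}du .$$
Use the identity $\operatorname{Ai}(-u)=\sum_\pm e^{\pm i\pi/3}\operatorname{Ai}(e^{\pm i\pi/3}u)$ and rotate the two rays of integration. The result is
$$\mathcal A(\beta)=2\cos(\pi\beta/3)\int_0^\infty u^\beta\operatorname{Ai}(u)\,du .$$
So $\mathcal A(3/2)=0$ and $\mathcal A(1/2)>0$. Therefore
$$F_r=c'\,(r_6-4r_7)\,r_7^{-7/3}+O(r_7^{-8/3}),\qquad c'>0 .$$
The coefficients on the ray are of smaller order than their neighbours, although $G=1$. Both the polynomial coefficients in (1) and the maximum in (2) are therefore needed.

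## References

- [AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II, Birkhäuser, 1988.
- [Ba] D. Barlet, Real canonical cycle and asymptotics of oscillating integrals, *Nagoya Math. J.* 171 (2003).
- [BP] Y. Baryshnikov, R. Pemantle, Asymptotics of multivariate sequences, part III: quadratic points, *Adv. Math.* 228 (2011).
- [Ch] L. Chen, A transfer theorem for multivariate Δ-analytic functions with a power-law singularity, arXiv:2201.03539.
- [CLR] G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, *Illinois J. Math.* 44 (2000).
- [CM] R. Cluckers, D. J. Miller, Stability under integration of sums of products of real globally subanalytic functions and their logarithms, *Duke Math. J.* 156 (2011); arXiv:0911.4373.
- [CoLR] A. Corcoran, E. Lundberg, E. Rodriguez, The length of the longest path in random acyclic orientations of a complete multipartite graph, arXiv:2611.19164.
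- [Ga] S. Garoufalidis, $G$-functions and multisum versus holonomic sequences, *Adv. Math.* 220 (2009).
- [Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.
- [Je] A. Jeddi, Preuve d'une conjecture de Palamodov, *Topology* 41 (2002).
- [Ll] M. Lladser, Uniform formulae for coefficients of meromorphic functions in two variables, Part I, *SIAM J. Discrete Math.* 20 (2006).
- [Ma] B. Malgrange, Intégrales asymptotiques et monodromie, *Ann. Sci. École Norm. Sup.* (4) 7 (1974).
- [Me] S. Melczer, *An Invitation to Analytic Combinatorics*, Springer, 2021.
- [Pa] V. P. Palamodov, Asymptotic expansions of integrals in complex and real regions, *Math. USSR-Sb.* 55 (1986).
- [PW02] R. Pemantle, M. C. Wilson, Asymptotics of multivariate sequences, part I: smooth points of the singular variety, *J. Combin. Theory Ser. A* 97 (2002).
- [PW04] R. Pemantle, M. C. Wilson, Asymptotics of multivariate sequences II: multiple points of the singular variety, *Combin. Probab. Comput.* 13 (2004).
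- [PWM] R. Pemantle, M. C. Wilson, S. Melczer, *Analytic Combinatorics in Several Variables*, 2nd ed., Cambridge University Press, 2024.
- [RW] A. Raichev, M. C. Wilson, Asymptotics of coefficients of multivariate generating functions: improvements for smooth points, *Electron. J. Combin.* 15 (2008).
- [V76] A. N. Varchenko, Newton polyhedra and estimation of oscillating integrals, *Funct. Anal. Appl.* 10 (1976).
- [V81] A. N. Varchenko, Asymptotic Hodge structure in the vanishing cohomology, *Izv. Akad. Nauk SSSR Ser. Mat.* 45 (1981); English translation, *Math. USSR-Izv.* 18 (1982).
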